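\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Two-sided Thermodynamic Uncertainty Relations from Null- and Negative-entropy Events: Precision is set by how long nothing happens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability that a process produces no entropy is known to tighten the thermodynamic uncertainty relations that follow from the fluctuation theorem. These bounds decay exponentially with the observation time, whereas the fluctuations they constrain decay only algebraically.
We remove this mismatch for steady states of Markov jump processes by tracking how long the entropy production stays at or below zero.
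The resulting finite-time relation is strictly tighter than the null-entropy bound whenever the mean entropy production is at least $4k_B$, by a factor that grows exponentially in time.
Its long-time limit implies both the Barato--Seifert and the clock uncertainty relation for currents, and is an equality on every ring, for arbitrary rates.
We also prove a converse: in every network, some current comes within a factor $1+2/\sqrt3$ of this limit, and the factor is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A small system held away from equilibrium produces entropy on average, but a single run may produce none, or a negative amount. When the forward and backward processes coincide, the fluctuation theorem~\cite{Seifert12} relates these outcomes through (with $k_B=1$)
\begin{equation}\label{eq:FT}
P(-\Sigma,-\phi)=e^{-\Sigma}P(\Sigma,\phi),
\end{equation}
where $\Sigma$ is the entropy production and $\phi$ an integrated current. We write $p_0=P(\Sigma=0)$ and $p_-=P(\Sigma<0)$.

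Thermodynamic uncertainty relations (TURs) bound the noise-to-signal ratio of $\phi$ from below. One family relies on Eq.~\eqref{eq:FT} alone~\cite{HasegawaVu19,Timpa19}. Hegde, Timpanaro and Landi~\cite{HTL} showed that it is sharpened by knowledge of the null-entropy probability $p_0$. The strongest form of their main result is
\begin{equation}\label{eq:HTL}
\begin{gathered}
\frac{\Var(\phi)}{\av\phi^2}\geqslant\frac{1}{(1-p_0)\tanh^2\xi_0}-1,\\
2\xi_0\tanh\xi_0=\frac{\av\Sigma}{1-p_0}.
\end{gathered}
\end{equation}
It improves on the bound $p_0/(1-p_0)$, found also in Refs.~\cite{Hasegawa25,VHS}. Two other results lie above it. Falasco, Esposito and Delvenne~\cite{FED} obtained
\begin{equation}\label{eq:FED}
\frac{\Var(\phi)}{\av\phi^2}\geqslant\frac{1}{\Delta\tanh\bigl(\av\Sigma/2\Delta\bigr)}-1,
\end{equation}
where $\Delta=1-p_0-2p_-$ is the total variation distance between the forward and reversed statistics. The thermodynamic uncertainty theorem (TUT)~\cite{TUT} gives the larger bound $\av{\tanh(\Sigma/2)}^{-1}-1$. The TUT can be saturated for any distribution of $\Sigma$, so further progress has to use the dynamics. There is much room for it: in a steady state observed for a time $\tau$, all these bounds vanish exponentially, while the true ratio falls as $1/\tau$.

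A second family does use the dynamics, and constrains
\begin{equation}
\N(\phi)=\lim_{\tau\to\infty}\tau\,\frac{\Var(\phi)}{\av\phi^2}.
\end{equation}
It includes the original TUR $\N\geqslant2/\sigma$, with $\sigma$ the entropy production rate~\cite{BS15,Gingrich16}, and its refinements by the activity~\cite{Vo22} and the pseudo-entropy production~\cite{Shiraishi21}. It also includes the clock uncertainty relation~\cite{Prech25,Macieszczak24}, which bounds $\N$ by the mean wait for the first jump. Each of these can underestimate the noise of even the best current by an arbitrarily large factor. Null-entropy events were set aside in this regime~\cite{HTL}, since $p_0$ tends to zero.

Here we show that such events control steady-state precision at all times, once one asks how long they persist. Let $\Sigma_t$ be the entropy produced up to time $t$, and define
\begin{equation}\label{eq:q}
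q(t)=p_0(t)+2p_-(t),\qquad \T=\int_0^\infty q(t)\,dt .
\end{equation}
Thus $\T$ is the mean time that $\Sigma_t$ spends at zero, plus twice the mean time it spends below zero. Our main result is that every current of a stationary Markov jump process on a finite network obeys, for every $\tau$,
\begin{equation}\label{eq:main}
\frac{\Var(\phi)}{\av\phi^2}\geqslant\frac{\bar q}{1-\bar q},\qquad
\bar q=\int_0^\infty\frac{dt}{\tau}\,e^{-t/\tau}q(t).
\end{equation}
This is strictly tighter than Eqs.~\eqref{eq:HTL} and \eqref{eq:FED} whenever $\av\Sigma\geqslant4$, and it exceeds the TUT by an exponentially large factor at long times. In that limit the relation becomes two-sided,
\begin{equation}\label{eq:two}
\T\leqslant\min_\phi\,\N(\phi)\leqslant\kappa\,\T,\qquad \kappa=1+\frac{2}{\sqrt3}\simeq2.155,
\end{equation}
and neither constant can be improved. The lower bound implies the original TUR and the clock relation for currents. The upper bound shows that no inequality valid for all currents can exceed it by more than the factor $\kappa$, on any network.

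Section~\ref{sec:min} introduces the idea with a biased random walk. Section~\ref{sec:setup} sets up the general problem, and Sec.~\ref{sec:bound} proves Eq.~\eqref{eq:main} and compares it with earlier bounds. The converse is the subject of Sec.~\ref{sec:tight}. We then treat rings in Sec.~\ref{sec:ring} and cyclic engines in Sec.~\ref{sec:cyc}, and discuss the scope of the results in Sec.~\ref{sec:disc}.

\section{\label{sec:min}Minimal example model for the duration of null-entropy events}

Consider a walker that steps forward at rate $\gamma_+$ and backward at rate $\gamma_-<\gamma_+$, and let $\phi$ be its displacement. Then $\Sigma=\phi\ln(\gamma_+/\gamma_-)$. With $J=\gamma_+-\gamma_-$ and $a=\gamma_++\gamma_-$,
\begin{equation}\label{eq:rw}
\frac{\Var(\phi)}{\av\phi^2}=\frac{a}{J^2\tau}.
\end{equation}

The mean wait for the first jump is $1/a$, which is the clock bound on $\N=a/J^2$. Null-entropy events also include trajectories whose steps cancel. The walker spends a mean total time $1/J$ at its starting point, so counting these raises $1/a$ to $1/J$. Finally, it reaches site $-n$ with probability $(\gamma_-/\gamma_+)^n$, and so spends a mean time $\gamma_-/J^2$ at negative entropy production. Altogether,
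\begin{equation}
\T=\frac1J+\frac{2\gamma_-}{J^2}=\frac{a}{J^2}.
\end{equation}
This is the exact value of $\N$, at any distance from equilibrium.

The gain at finite times is clearest as $\gamma_-\to0$, where $q(t)=p_0(t)=e^{-Jt}$. Equations~\eqref{eq:HTL} and \eqref{eq:FED} and the TUT all reduce to $1/(e^{J\tau}-1)$. In contrast, $\bar q=1/(1+J\tau)$, and Eq.~\eqref{eq:main} returns $1/(J\tau)$, which is exact for every $\tau$.

\section{\label{sec:setup}Null- and negative-entropy events in a steady state}

We consider an irreducible Markov jump process $X_t$ on a finite set of states, started in its stationary distribution $\mu$, and write $\mu(u)=\sum_x\mu_xu_x$. Transitions come in mutually reverse pairs with positive rates, and we call each pair an edge. Several edges may join the same two states. An edge may also be a loop, describing a counted event that leaves the state unchanged.

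An edge $e$ from $x$ to $y$ with rates $w_e^\pm$ carries the stationary fluxes $F_e^+=\mu_xw_e^+$ and $F_e^-=\mu_yw_e^-$. We orient it so that $F_e^+\geqslant F_e^-$ and set
\begin{equation}
J_e=F_e^+-F_e^-,\quad a_e=F_e^++F_e^-,\quad \ell_e=\ln\frac{F_e^+}{F_e^-}.
\end{equation}
In sums over edges, $x$ and $y$ denote the tail and head of $e$, and we often drop the index $e$. Stationarity means that, for any function $\Phi$ of the state,
\begin{equation}\label{eq:stat}
\sum_eJ_e(\Phi_x-\Phi_y)=0 .
\end{equation}

Let $n_e(t)$ be the net number of crossings of $e$. A current is a sum $\phi_t=\sum_ed_en_e(t)$ with real weights $d_e$, and the total entropy production is $\Sigma_t=\sum_e\ell_en_e(t)$. They satisfy Eq.~\eqref{eq:FT}. We assume $\sigma=\sum_eJ_e\ell_e>0$ and $\av\phi\neq0$, and quantities without a time label refer to time $\tau$. We do not require $\phi$ to vanish when $\Sigma$ does.

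By Eq.~\eqref{eq:FT}, the average of $e^{-\Sigma_t}$ over the events $\Sigma_t>0$ contributes exactly $p_-(t)$, so
\begin{equation}\label{eq:qmin}
q(t)=\bigl\langle\min\bigl(1,e^{-\Sigma_t}\bigr)\bigr\rangle .
\end{equation}
Equivalently, $q(t)/2$ is the least probability of error in guessing the direction of time from a record of length $t$, a task studied in Ref.~\cite{Roldan15}. We shall use two representations of $q$. Both express the known symmetry of the generator behind the fluctuation theorem~\cite{LS99}.

For the first, follow the state together with a running entropy value $s$. The process $(X_t,s+\Sigma_t)$ obeys detailed balance with respect to the measure $\mu_xe^s\,ds$, because $F^+e^s=F^-e^{s+\ell}$. Its generator $\mathcal L$ is therefore bounded and self-adjoint for the product $(U,V)=\sum_x\mu_x\int e^sU_x(s)V_x(s)\,ds$, and
\begin{equation}\label{eq:E}
\begin{aligned}
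E(U)&\equiv-(U,\mathcal LU)\\
&=\sum_eF^+\!\int e^s\bigl[U_x(s)-U_y(s+\ell)\bigr]^2ds .
\end{aligned}
\end{equation}
Let $\Theta_x(s)$ equal $1$ for $s<0$ and $0$ otherwise. Integrating $e^s$ over $s<\min(0,-\Sigma_t)$ and using Eq.~\eqref{eq:qmin} gives $q(t)=(\Theta,e^{t\mathcal L}\Theta)$. Hence $\bar q=(\Theta,(1-\tau\mathcal L)^{-1}\Theta)$, that is,
\begin{equation}\label{eq:qvar}
\bar q=\max_U\bigl[2(\Theta,U)-(U,U)-\tau E(U)\bigr].
\end{equation}

For the second, write $\min(1,e^{-\Sigma})=e^{-\Sigma/2}e^{-|\Sigma|/2}$ and Fourier transform the last factor. With $c(k)=1/[\pi(1+k^2)]$,
\begin{equation}\label{eq:four}
\begin{gathered}
q(t)=\int_{-\infty}^\infty c(k)\chi_k(t)\,dk,\\
\chi_k(t)=\bigl\langle e^{-(1+ik)\Sigma_t/2}\bigr\rangle=\mu\bigl(e^{-tH_k}1\bigr).
\end{gathered}
\end{equation}
Here $-H_k$ is the tilted generator. The matrix $H_k$ is Hermitian in $L^2(\mu)$, with the non-negative quadratic form
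\begin{equation}\label{eq:Q}
Q_k(g)=\sum_e\bigl|\sqrt{F^+}\,g_x-\sqrt{F^-}\,e^{-ik\ell/2}g_y\bigr|^2 .
\end{equation}
For real $g$, put $m_e=(g_x+g_y)/2$ and $\delta_e=(g_x-g_y)/2$. The terms $2Jm\delta=J(g_x^2-g_y^2)/2$ sum to zero by Eq.~\eqref{eq:stat}, which leaves
\begin{equation}\label{eq:Qreal}
\begin{gathered}
Q_k(g)=\sum_ea\bigl[(1-r_k)m^2+(1+r_k)\delta^2\bigr],\\
r_k=\frac{\cos(k\ell/2)}{\cosh(\ell/2)} .
\end{gathered}
\end{equation}
In particular, $H_0$ is positive definite: $Q_0(g)=0$ forces $g$ to be constant, and then zero because some $\ell_e>0$. It follows that $q(t)\leqslant\chi_0(t)$ decays exponentially and $\T$ is finite. For $\xi\geqslant0$ we also have $\cosh\xi-\cos k\xi\leqslant(1+k^2)\,\xi\sinh\xi/2$. Taking $\xi=\ell/2$ and using $J=a\tanh(\ell/2)$,
\begin{equation}\label{eq:Q1}
Q_k(1)\leqslant\frac{\sigma}{4}(1+k^2).
\end{equation}

\section{\label{sec:bound}Modified bounds for TUR}

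The proof of Eq.~\eqref{eq:main} passes through the quantity
\begin{equation}\label{eq:S}
\begin{gathered}
S=\max_u\bigl[2\mu(u)-\mu(u^2)-\tau R(u)\bigr],\\
R(u)=\sum_e\frac{(F^+u_x-F^-u_y)^2}{a},
\end{gathered}
\end{equation}
where $u$ runs over real functions of the state. We show that
\begin{equation}\label{eq:chain}
\frac{\Var(\phi)}{\av{\phi^2}}\geqslant S\geqslant\bar q,
\end{equation}
which rearranges to Eq.~\eqref{eq:main}. The first inequality is a version of the Cram\'er--Rao argument familiar from other TURs~\cite{DS20,Shiraishi21}. The second is the new step.

Given $u$, form the current with weights $z_e=(F^+u_x-F^-u_y)/a$. Its mean rate of change in state $x$, denoted $b_x$, satisfies
\begin{equation}\label{eq:b}
\mu_xb_x=\sum_{e\,\text{from}\,x}F^+z-\sum_{e\,\text{into}\,x}F^-z=\frac12\frac{\partial R}{\partial u_x}.
\end{equation}
The process $M_t=\sum_ez_en_e(t)-\int_0^tb_{X_{t'}}dt'$ is a martingale with $\av{M_t^2}=t\sum_eaz^2=tR(u)$. Thus $Y_t=u_{X_0}-M_t$ has mean $\mu(u)$ and second moment $\mu(u^2)+tR(u)$.

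We claim that $Y_t$ is orthogonal to every current. Let $\rho_t(x)=\av{Y_t\,\delta_{X_t,x}}$. Since $Y_t$ is a martingale that jumps by $\mp z_e$ when $n_e$ jumps by $\pm1$, the product rule gives
\begin{equation}
\begin{gathered}
\frac{d}{dt}\av{Y_t\phi_t}=\sum_ed_e\,j_e(t),\\
j_e(t)=\rho_t(x)w^+-\rho_t(y)w^--az .
\end{gathered}
\end{equation}
The same rule shows that $\dot\rho_t(x)$ is the sum of $j_e$ over edges into $x$, minus the sum over edges from $x$. The initial value $\rho_0(x)=\mu_xu_x$ makes every $j_e$ vanish, so it is the solution of this linear system at all times. Hence $\av{Y_\tau\phi}=0$. For any number $\lambda$, then,
\begin{equation}
\begin{aligned}
\av{(1-\lambda\phi)^2}&\geqslant2\av{Y_\tau(1-\lambda\phi)}-\av{Y_\tau^2}\\
&=2\mu(u)-\mu(u^2)-\tau R(u).
\end{aligned}
\end{equation}
The minimum of the left side over $\lambda$ is $\Var(\phi)/\av{\phi^2}$. Maximizing the right side over $u$ proves the first inequality in Eq.~\eqref{eq:chain}.

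For the second, we turn each trial function $U$ in Eq.~\eqref{eq:qvar} into a trial function for Eq.~\eqref{eq:S}. Define
\begin{equation}
u_x=\int_{-\infty}^0e^sU_x(s)\,ds,\quad \Phi_x=\int_0^\infty e^sU_x(s)^2\,ds .
\end{equation}
Then $\mu(u)=(\Theta,U)$, and $\mu(u^2)\leqslant(U,U)$ by the Cauchy--Schwarz inequality. It remains to show that
\begin{equation}\label{eq:key}
R(u)\leqslant E(U).
\end{equation}
Fix an edge and split its term in Eq.~\eqref{eq:E} as $E_e^<+E_e^>$, according to the sign of $s$. Put $I=\int_0^\ell e^sU_y(s)\,ds$. On $s<0$ the weight $e^s$ integrates to one, so
\begin{equation}\label{eq:neg}
\begin{aligned}
E_e^<&\geqslant F^+\bigl[u_x-e^{-\ell}(u_y+I)\bigr]^2\\
&=\frac{(F^+u_x-F^-u_y-F^-I)^2}{F^+}.
\end{aligned}
\end{equation}
On $s>0$ we use the identity
\begin{equation*}
F^+(A-B)^2=J\bigl(A^2-e^\ell B^2\bigr)+F^-\bigl(A-e^\ell B\bigr)^2
\end{equation*}
with $A=U_x(s)$ and $B=U_y(s+\ell)$. Discarding the last square,
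\begin{equation}\label{eq:pos}
\begin{aligned}
E_e^>&\geqslant J(\Phi_x-\Phi_y)+J\int_0^\ell e^sU_y(s)^2ds\\
&\geqslant J(\Phi_x-\Phi_y)+\frac{(F^-I)^2}{F^-}.
\end{aligned}
\end{equation}
The second line uses $I^2\leqslant(e^\ell-1)\int_0^\ell e^sU_y^2\,ds$ and $J=F^-(e^\ell-1)$. Now add Eqs.~\eqref{eq:neg} and \eqref{eq:pos}. Since $A^2/F^++B^2/F^-\geqslant(A+B)^2/a$ for all real $A$ and $B$, the integral $I$ drops out:
\begin{equation}
E_e^<+E_e^>\geqslant\frac{(F^+u_x-F^-u_y)^2}{a}+J(\Phi_x-\Phi_y).
\end{equation}
The last term sums to zero by Eq.~\eqref{eq:stat}. This proves Eq.~\eqref{eq:key}, and with it Eq.~\eqref{eq:main}.

To compare with Eqs.~\eqref{eq:HTL} and \eqref{eq:FED}, we need $\bar q$ in terms of data at the single time $\tau$. Appendix~\ref{app:single} shows that $\bar q\geqslant q(\tau)+\Delta^3/(12+3\av\Sigma)$, where $\Delta=1-q(\tau)$. Therefore
\begin{equation}\label{eq:single}
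\frac{\Var(\phi)}{\av\phi^2}\geqslant\frac{\bar q}{1-\bar q}\geqslant\biggl[\Delta-\frac{\Delta^3}{12+3\av\Sigma}\biggr]^{-1}-1 .
\end{equation}
The correction to $\Delta$ is algebraic in $\av\Sigma$, whereas in Eq.~\eqref{eq:FED} it is exponentially small. The same appendix proves that, for $\av\Sigma\geqslant4$, even the last member of Eq.~\eqref{eq:single} strictly exceeds both earlier bounds.

The bracket increases with $\Delta$ on $[0,1]$, so we may replace $\Delta$ by $1-p_0$:
\begin{equation}\label{eq:same}
\frac{\Var(\phi)}{\av\phi^2}\geqslant\biggl[1-p_0-\frac{(1-p_0)^3}{12+3\av\Sigma}\biggr]^{-1}-1 .
\end{equation}
This uses exactly the same two inputs as Eq.~\eqref{eq:HTL}, and is strictly tighter for $\av\Sigma\geqslant5$.

The TUT is overtaken as well. Equation~\eqref{eq:FT} gives $\av{\tanh(\Sigma/2)}=\av{\tanh^2(\Sigma/2)}$ and $\av{|\tanh(\Sigma/2)|}=\Delta$. Since $1-v^2\leqslant2(1-|v|)$, we obtain $1-\av{\tanh(\Sigma/2)}\leqslant2q(\tau)$, which is exponentially small in $\tau$. By contrast, $\tau\bar q$ increases to $\T$ as $\tau\to\infty$. Equation~\eqref{eq:main} thus keeps the correct scaling and yields
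\begin{equation}\label{eq:long}
\N(\phi)\geqslant\T .
\end{equation}

Two established steady-state relations follow from this one. A trajectory without jumps is a null-entropy event. If $\Gamma_x$ is the total jump rate in state $x$, then $q(t)\geqslant\sum_x\mu_xe^{-\Gamma_xt}$, and
\begin{equation}\label{eq:cur}
\T\geqslant\sum_x\frac{\mu_x}{\Gamma_x},
\end{equation}
which is the clock bound~\cite{Prech25,Macieszczak24}. Next, Jensen's inequality for the spectral measure of $H_k$, together with Eq.~\eqref{eq:Q1}, gives $\chi_k(t)\geqslant e^{-\sigma t(1+k^2)/4}$. This is a complex counterpart of the known parabolic bound on generating functions~\cite{HG17}. Inserting it in Eq.~\eqref{eq:four},
\begin{equation}\label{eq:gauss}
q(t)\geqslant\erfc\Bigl(\tfrac12\sqrt{\sigma t}\Bigr),\qquad \T\geqslant\frac2\sigma .
\end{equation}
So Eq.~\eqref{eq:long} is never weaker than the original TUR either.

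\section{\label{sec:tight}Tightness of the bounds}

We now ask how close the best current comes to these bounds. Optimal currents are called hyperaccurate, and can be computed when all rates are known~\cite{BP19,FED20}. We show that the sign statistics of $\Sigma_t$ alone fix their noise up to a constant.

Let $u$ be the maximizer in Eq.~\eqref{eq:S}. By Eq.~\eqref{eq:b} it satisfies $\tau b=1-u$, and
\begin{equation}\label{eq:opt}
S=\mu(u)=\mu(u^2)+\tau R(u).
\end{equation}
The current $\phi^*$ with the corresponding weights $z_e$ has mean $1-S$. This is positive, because $1-S=\mu[(1-u)^2]+\tau R(u)$ and $R(1)>0$. Moreover, $1-\phi^*=\tau^{-1}\int_0^\tau u_{X_t}dt-M_\tau$, so
\begin{equation}
\frac{\Var(\phi^*)}{\av{\phi^{*2}}}\leqslant\av{(1-\phi^*)^2}\leqslant2\mu(u^2)+2\tau R(u)=2S .
\end{equation}
Appendix~\ref{app:conv} proves the reverse comparison
\begin{equation}\label{eq:conv}
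S\leqslant\kappa\,\bar q .
\end{equation}
Hence, for every network and every observation time,
\begin{equation}\label{eq:twofinite}
\bar q\leqslant\min_\phi\frac{\Var(\phi)}{\av{\phi^2}}\leqslant2\kappa\,\bar q .
\end{equation}

The factor $2$ disappears at long times. In the notation of Eq.~\eqref{eq:Qreal}, and again using Eq.~\eqref{eq:stat},
\begin{equation}\label{eq:Rreal}
R(g)=\sum_ea\bigl[\tanh^2(\ell/2)\,m^2+\delta^2\bigr],
\end{equation}
which is positive definite. Rescaling $u$ by $1/\tau$ in Eq.~\eqref{eq:S} then shows that $\tau S$ converges to
\begin{equation}\label{eq:Nstar}
\N_*=\max_u\bigl[2\mu(u)-R(u)\bigr].
\end{equation}
By Eq.~\eqref{eq:chain}, $\N(\phi)\geqslant\N_*$ for every current. The maximizer in Eq.~\eqref{eq:Nstar} is characterized by $b\equiv1$, and has $\mu(u)=R(u)=\N_*$. Its current equals $t+M_t$, with mean $t$ and variance $t\N_*$. Thus $\min_\phi\N(\phi)=\N_*$. Multiplying $\bar q\leqslant S\leqslant\kappa\bar q$ by $\tau$ and letting $\tau\to\infty$ gives Eq.~\eqref{eq:two}.

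The lower constant is attained by the walker of Sec.~\ref{sec:min}. The upper one is approached by a two-state network, as shown in Appendix~\ref{app:conv}.

\section{\label{sec:ring}Example: Ring networks}

Consider $L$ states on a ring with arbitrary rates, a standard model of an enzyme or a molecular motor. Every edge carries the same net flux $J$. Unwrap the ring onto the integers, and let $h_{n+1}-h_n=\ell_n>0$. Then $\Sigma_t=h_{X_t}-h_{X_0}$ has the sign of the displacement, so $q(t)$ can be measured without knowing any rate.

Let $G_n$ be the mean total time spent at site $n$, starting from site $m$. The walker drifts to $+\infty$, so its net number of crossings of the bond $(n,n+1)$ is one for $n\geqslant m$ and zero otherwise. This number is also $G_nF_n^+/\mu_n-G_{n+1}F_n^-/\mu_{n+1}$ on average. The only bounded solution is $G_n=\mu_n/J$ for $n\geqslant m$, and $G_n=(\mu_n/J)e^{h_n-h_m}$ for $n\leqslant m$. Averaging over the start and using periodicity,
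\begin{equation}\label{eq:ring}
\T=\frac1J\sum_{m=1}^L\sum_{n\in\mathbb Z}\mu_m\mu_n\,e^{-|h_m-h_n|}.
\end{equation}

To compare this with $\N_*$, take $u_m=J^{-1}\sum_n\mu_ne^{-|h_m-h_n|}$, so that $\mu(u)=\T$. Put $\Lambda_m=\sum_{n\leqslant m}\mu_ne^{h_n-h_m}$. In the combination $F_m^+u_m-F_m^-u_{m+1}$ the terms with $n>m$ cancel, and the rest sum to $a_m\Lambda_m/F_m^+$. Thus $z_m=\Lambda_m/F_m^+$, and
\begin{equation}
\mu_mb_m=\Lambda_m-e^{-\ell_{m-1}}\Lambda_{m-1}=\mu_m .
\end{equation}
So $b\equiv1$, the function $u$ is the maximizer in Eq.~\eqref{eq:Nstar}, and $\N_*=\T$. All currents on a ring are proportional up to bounded terms. Consequently
\begin{equation}
\N(\phi)=\T
\end{equation}
for every current on every ring. The diffusion constant of a ring was computed by Derrida~\cite{Derrida83}, and Eq.~\eqref{eq:ring} expresses it as an occupation time.

Rings also show that the improvement over the steady-state bounds has no limit. Any positive choice of $\mu_n$, $\ell_n$ and $J$ defines a ring. Take $\mu_1=\mu_2=1/4$, and share the remaining probability equally among the other states. Let $\ell_1=1/L$ on the bond $(1,2)$ and $\ell_n=1$ elsewhere. The diagonal terms of Eq.~\eqref{eq:ring} give $\T\geqslant1/(8J)$. The pseudo-entropy bound~\cite{Shiraishi21}, which implies those of Refs.~\cite{BS15,Vo22}, is
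\begin{equation}
\frac1{R(1)}\leqslant\frac{1}{J(L-1)\tanh(1/2)}.
\end{equation}
Since $\mu_n\Gamma_n=F_n^++F_{n-1}^-$, the clock bound is
\begin{equation}
\sum_n\frac{\mu_n}{\Gamma_n}\leqslant\frac1J\biggl[\frac{e^{1/L}-1}{8}+\frac1{4(L-2)}\biggr].
\end{equation}
Both fall short of the exact value $\T$ by a factor at least of order $L$. The noise comes from a bottleneck in which the system hops rapidly between states $1$ and $2$. These jumps cancel, so they shorten the wait for a jump without moving $\Sigma_t$ away from zero for good.

\section{\label{sec:cyc}Extensions to cyclic engines}

The long-time result carries over to machines that operate in discrete cycles. Suppose that the cycles form a stationary, irreducible, finite Markov chain whose transitions come in reverse pairs. A transition that is its own reverse is split into two halves of a loop with $\ell_e=d_e=0$. One example is a qudit SWAP engine~\cite{Sacchi21,HTL} in which each SWAP is preceded and followed by the same incomplete thermalization of the level populations. Successive cycles are then correlated.

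Let $q_n$ denote $p_0+2p_-$ after $n$ cycles. Running the cycles at the ticks of a unit-rate Poisson process gives a jump process of the kind treated above. It spends unit mean time on each cycle number, so $\T=1+\sum_{n\geqslant1}q_n$. The randomness of the ticks adds exactly $1$ to $\N$. Equation~\eqref{eq:long} therefore becomes
\begin{equation}\label{eq:cyc}
\lim_{n\to\infty}n\,\frac{\Var(\phi_n)}{\av{\phi_n}^2}\geqslant\sum_{n\geqslant1}q_n .
\end{equation}

For independent cycles the chain has a single state, and the left side is the noise-to-signal ratio of one cycle. Keeping only the histories in which every cycle is null gives $\sum_{n\geqslant1}p_0^n=p_0/(1-p_0)$. The remaining terms count histories whose cycles cancel or sum to a negative value. If one cycle has the three outcomes $\Sigma=0,\pm\ell$, with $\phi$ proportional to $\Sigma$, the process is the walker of Sec.~\ref{sec:min}. Equation~\eqref{eq:cyc} is then an equality, and its right side equals that of Eq.~\eqref{eq:HTL}. For independent cycles the TUT is already optimal, so the added value of Eq.~\eqref{eq:cyc} lies in engines with memory.

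\section{\label{sec:disc}Discussions and Conclusions}

Null-entropy events remain informative long after they have become improbable. Together with negative-entropy events they define a time $\T$, which measures how long the direction of time stays undecided. Every current is at least this noisy, and the best current is at most $\kappa$ times noisier. A dissipative bound and a kinetic bound, Eqs.~\eqref{eq:gauss} and \eqref{eq:cur}, appear as two lower estimates of this one quantity.

The results also address a practical difficulty noted in Ref.~\cite{HTL}, that noise can hide exact null events. In the form \eqref{eq:qmin}, $q$ depends continuously on $\Sigma$. An error of at most $\epsilon$ in the recorded entropy production changes $q$, $\bar q$ and $\T$ by at most a factor $e^{\pm\epsilon}$.

The improvement has limits. It assumes a stationary Markov process, whereas Eq.~\eqref{eq:HTL} needs only the fluctuation theorem. For $\av\Sigma<4$, Eq.~\eqref{eq:main} can be weaker than Eq.~\eqref{eq:HTL}, and at finite times it can be weaker than the bound $2/\av\Sigma$ of Ref.~\cite{HG17}. In those cases the largest bound should be used. On networks other than rings the pseudo-entropy bound can exceed $\T$, although never by more than the factor $\kappa$. The clock relation, unlike Eq.~\eqref{eq:long}, also covers counting observables that are not currents.

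Two questions remain open. One is whether Eq.~\eqref{eq:FED} holds with $\Delta$ replaced by $1-\bar q$, which would merge it with Eq.~\eqref{eq:main}. The other is what replaces $\T$ for coherent quantum jump processes, where the original TUR can fail.

\appendix

\section{\label{app:single}Derivation of the single-time bounds}

Let $\nu_k$ be the spectral measure of $\tau H_k$ in the state $1$. It is a probability measure on $v\geqslant0$, and by Eq.~\eqref{eq:Q1} its mean is at most $\av\Sigma(1+k^2)/4$. Put $D_k=\int(1-e^{-v})\,d\nu_k$. This lies in $[0,1]$, is even in $k$, and satisfies $\int cD_k\,dk=\Delta$. From Eq.~\eqref{eq:four},
\begin{equation}
\bar q-q(\tau)=\int dk\,c(k)\int\frac{1-(1+v)e^{-v}}{1+v}\,d\nu_k .
\end{equation}
The numerator is at least $(1-e^{-v})^2/2$: both vanish at $v=0$, and their derivatives obey $ve^{-v}\geqslant(1-e^{-v})e^{-v}$. The Cauchy--Schwarz inequality then gives
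\begin{equation}\label{eq:gap}
\begin{aligned}
\bar q-q(\tau)&\geqslant\frac12\int\frac{c(k)D_k^2\,dk}{1+\av\Sigma(1+k^2)/4}\\
&\geqslant\frac{2}{4+\av\Sigma}\int\frac{c(k)D_k^2}{1+k^2}\,dk .
\end{aligned}
\end{equation}
Substitute $|k|=\cot(\pi\theta/2)$. The weight $c$ becomes uniform on $0<\theta<1$, and $1/(1+k^2)=\sin^2(\pi\theta/2)\geqslant\theta^2$. With $\theta_0=\Delta/2$, every $D\in[0,1]$ satisfies
\begin{equation}
2\theta_0^2D-\theta^2D^2\leqslant
\begin{cases}2\theta_0^2-\theta^2,&\theta\leqslant\theta_0,\\ \theta_0^4/\theta^2,&\theta>\theta_0.\end{cases}
\end{equation}
The right side integrates to at most $8\theta_0^3/3$. Hence $\int_0^1\theta^2D^2d\theta\geqslant4\theta_0^3-8\theta_0^3/3=\Delta^3/6$. Inserting this in Eq.~\eqref{eq:gap} proves Eq.~\eqref{eq:single}.

We next check that Eq.~\eqref{eq:FED} implies Eq.~\eqref{eq:HTL}. With $V=|\tanh(\Sigma/2)|$, Eq.~\eqref{eq:FT} gives $\av V=\Delta$ and $\av\Sigma=2\av{V\artanh V}$. The function $V\artanh V$ is convex and increasing. Jensen's inequality, conditioned on $\Sigma\neq0$, therefore yields $\Delta\leqslant(1-p_0)\tanh\xi_0$. Since $\Delta\tanh(\av\Sigma/2\Delta)$ increases with $\Delta$, it is at most $(1-p_0)\tanh^2\xi_0$, as required.

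Equation~\eqref{eq:single} is strictly tighter than Eq.~\eqref{eq:FED} when
\begin{equation}
\Delta^2\bigl(e^{\av\Sigma/\Delta}+1\bigr)>24+6\av\Sigma .
\end{equation}
For $\av\Sigma\geqslant2$, the function $\Delta^2e^{\av\Sigma/\Delta}$ decreases on $0<\Delta\leqslant1$, so it is at least $e^{\av\Sigma}$. This exceeds $24+6\av\Sigma$ for all $\av\Sigma\geqslant4$.

Likewise, Eq.~\eqref{eq:same} is strictly tighter than Eq.~\eqref{eq:HTL} when $(1-p_0)^2\cosh^2\xi_0>12+3\av\Sigma$. Because $2\xi_0\geqslant\av\Sigma/(1-p_0)$, the same monotonicity shows that the left side exceeds $e^{\av\Sigma}/4$. This is enough for all $\av\Sigma\geqslant5$.

\section{\label{app:conv}Derivation of the converse bound}

\subsection{Proof of Eq.~(\ref{eq:conv})}

Let $\beta=3+2\sqrt3$, so that $\beta^2=6\beta+3$, and put $\psi(k)=1/(k^2+\beta^2)$. Elementary integration gives
\begin{equation}\label{eq:AB}
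\begin{gathered}
K_1=\int c\psi\,dk=\frac1{\beta(\beta+1)},\\
K_2=\int c\psi^2dk=\frac{2\beta+1}{2\beta^3(\beta+1)^2},
\end{gathered}
\end{equation}
and $\int(1+k^2)c\psi^2dk=1/(2\beta^3)$. Under the probability density $\omega=c\psi^2/K_2$, the mean of $1+k^2$ is thus $(\beta+1)^2/(2\beta+1)=4$. The mean of $k^2$ is $3$.

Define $C(\xi)=\int\omega(k)\cos k\xi\,dk$ and $Z(\xi)=2\sech\xi-\cosh\xi$. We claim that $C\geqslant Z$ for $\xi\geqslant0$. Following the argument of Mandelstam and Tamm~\cite{MT45}, the Cauchy--Schwarz inequality gives
\begin{equation}
C'^2\leqslant3\int\omega\sin^2k\xi\,dk\leqslant3(1-C^2),
\end{equation}
so $\arccos C(\xi)\leqslant\sqrt3\,\xi$. On the other hand,
\begin{equation}
Z'^2-3(1-Z^2)=\frac{4\sinh^6\xi}{\cosh^4\xi}\geqslant0 .
\end{equation}
While $\cosh\xi\leqslant2$, the function $Z$ decreases from $1$ to $-1$, and hence $\arccos Z(\xi)\geqslant\sqrt3\,\xi$. Beyond that point $Z<-1$. The claim follows in both ranges.

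The claim is equivalent to $1-C/\cosh\xi\leqslant2\tanh^2\xi$, and clearly $1+C/\cosh\xi\leqslant2$. Setting $\xi=\ell/2$ and comparing Eqs.~\eqref{eq:Qreal} and \eqref{eq:Rreal}, we find for every real $u$
\begin{equation}\label{eq:QR}
\int\omega(k)Q_k(u)\,dk\leqslant2R(u).
\end{equation}

By Eq.~\eqref{eq:four}, $\bar q=\int c(k)\,\mu[(1+\tau H_k)^{-1}1]\,dk$. For every real $g$,
\begin{equation}
\mu\bigl[(1+\tau H_k)^{-1}1\bigr]\geqslant2\mu(g)-\mu(g^2)-\tau Q_k(g).
\end{equation}
Choose $g=\lambda\psi(k)u$, where $u$ is the maximizer in Eq.~\eqref{eq:S}, and integrate over $k$. Equations~\eqref{eq:QR} and \eqref{eq:opt} give $\bar q\geqslant(2\lambda K_1-2\lambda^2K_2)S$. With $\lambda=K_1/(2K_2)$,
\begin{equation}
\bar q\geqslant\frac{K_1^2}{2K_2}\,S=\frac{\beta}{2\beta+1}\,S=\frac S\kappa .
\end{equation}

\subsection{Optimality of the constant}

Take two states with $\mu_1=\mu_2=1/2$, joined by one edge with $F^\pm=\gamma$. Attach to state $i$ a loop with affinity $\ell$ and total flux $a_i=v_i/\tanh^2(\ell/2)$. This describes a walker that switches between two lanes. Then
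\begin{equation}
\begin{aligned}
R(u)&=\sum_iv_iu_i^2+\frac\gamma2(u_1-u_2)^2,\\
Q_k(g)&=\sum_ia_i(1-r_k)|g_i|^2+\gamma|g_1-g_2|^2,
\end{aligned}
\end{equation}
and $\T=\int c(k)\,\mu(H_k^{-1}1)\,dk$. Let $\ell\to0$ at fixed $v_i$, so that $a_i(1-r_k)\to v_i(1+k^2)/2$, and then let $v_2\to\infty$. The inequality $a_i(1-r_k)\geqslant v_i/2$ bounds $\mu(H_k^{-1}1)$ uniformly, so both limits may be taken under the integral. Choosing $\gamma=v_1(\beta^2-1)/2$,
\begin{equation}
\begin{gathered}
\N_*\to\frac1{4v_1+2\gamma}=\frac1{v_1(\beta^2+3)},\\
\T\to\int\frac{c(k)\,dk}{2v_1(k^2+\beta^2)}=\frac1{2v_1\beta(\beta+1)} .
\end{gathered}
\end{equation}
The ratio $\N_*/\T$ tends to $2\beta(\beta+1)/(\beta^2+3)=\beta/3=\kappa$. No smaller constant is therefore possible in Eq.~\eqref{eq:two}.

\end{document}
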